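# Uncoupled isotonic regression via Lagrange interpolation and parity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In uncoupled isotonic regression, a bounded nondecreasing function must be estimated from $n$ noisy values whose order has been lost. Rigollet and Weed showed by moment matching that the minimax rate in every empirical $\ell_p$ norm, $1\le p<\infty$, is $\log\log n/\log n$. We give a short, self-contained proof of both of their bounds, for the same estimator and with the same dependence on $p$ and on the range of the function. No comparison of moments is needed. The upper bound follows from Lagrange's interpolation formula and a smoothing inequality, and the lower bound from the parity of $k$ random signs. The argument also shows that the rate is attainable under every known noise distribution.

## 1. Introduction

On the real line, optimal transport amounts to sorting. Rigollet and Weed [RW19] used this fact to determine the minimax rate of *uncoupled isotonic regression*, a problem introduced in [CS16]. Fix design points $x_1<\dots<x_n$ in $[0,1]$ and let
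$$
y_i=f(x_i)+\xi_i,\qquad 1\le i\le n,
$$
where $f$ is nondecreasing and the $\xi_i$ are i.i.d. with law $\mathcal D$. The statistician receives the responses as an unordered multiset and must estimate $f$ in the norm
$$
\|g\|_p:=\Big(\frac1n\sum_{i=1}^n|g(x_i)|^p\Big)^{1/p}.
$$

Since $f$ is monotone, it is enough to recover the distribution of its values, so this is a deconvolution problem. The purpose of this paper is to derive its rate from two elementary observations.

First, no noise can erase the frequencies near zero. Interpolating at $k$ such frequencies recovers all frequencies up to order $k$, at the price of multiplying errors by $k^{O(k)}$. Second, Gaussian noise hides the parity of a binomial variable with $k$ trials, rescaled to a fixed interval, up to total variation $k^{-\Omega(k)}$. The best attainable resolution $1/k$ is therefore given by $k\log k\asymp\log n$.

**Notation.** For $V>0$, we write $\mathcal F_V$ for the set of nondecreasing functions from $[0,1]$ to $[-V,V]$. A probability measure $\mu$ on $\mathbb R$ has distribution function $F_\mu$, quantile function $Q_\mu$ and characteristic function $\varphi_\mu(t)=\int e^{\mathrm itx}\,d\mu(x)$. The total variation norm of a signed measure is $\|\cdot\|_{\rm var}$, and $\mathrm{TV}(\mu,\nu)=\frac12\|\mu-\nu\|_{\rm var}$.

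### 1.1 Prior work

The upper bound of [RW19] passes from a Wasserstein distance between noisy measures to their moments. It then removes the noise by Cauchy estimates for the reciprocal of a moment generating function. Finally, it returns to Wasserstein distances by a moment comparison theorem, whose proof requires decay estimates for every derivative of a kernel. The lower bound imports two results from [CL11, WY20]: the existence of separated priors with matching moments, and a $\chi^2$ bound for their Gaussian mixtures. None of these ingredients is used below.

For $p=1$, moments can be compared through duality and Jackson's theorem [KV17, MMRS24]. Wu and Yang [WY20] obtain the rate $\log\log n/\log n$ by moment methods for $p=1$ and i.i.d. samples from a Gaussian mixture. Later work on uncoupled regression treats multivariate covariates [SS22] and vanishing noise [DM24]. We know of no proof other than that of [RW19] which covers all $p$ and all sub-exponential noise.

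The ideas we use have the following sources.

- Estimating a Fourier transform near zero and extending it by a polynomial is due to Meister [Mei07], in density deconvolution. The idea was developed for unknown noise in [GLL22] and, with Wasserstein loss, in [CGL23]. Here the extension occurs only in the analysis and reduces to one use of Lagrange's formula.
- Lemma 2 is a smoothing inequality in the tradition of Esseen [Ess45]; see [BC25] for Wasserstein versions on compact spaces. As in [DM13, RW19], we smooth by a power of the sinc kernel and apply the triangle inequality. We need only one moment of the kernel and the support of its Fourier transform.
- The lower bound uses two priors [Tsy09] obtained by sorting an i.i.d. sample, as in [RW19]. Our priors come from the positive and negative parts of the classical $k$th finite difference. The estimate for them is a convolution form of the XOR lemma for total variation [SV03].

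Our contribution is to combine these ideas into a short proof of the full result.

### 1.2 Model and assumptions

We assume throughout that $f\in\mathcal F_V$ and that $V$ and $\mathcal D$ are known. An estimator is a measurable symmetric function of $(y_1,\dots,y_n)$.

The noise is *sub-exponential with parameter $\sigma>0$* if $\mathbb E e^{|\xi|/\sigma}\le2$ for $\xi\sim\mathcal D$, that is, if $\|\mathcal D\|_{\psi_1}\le\sigma$. The inequality $1+u\le e^u$ and Markov's inequality then give
$$
\mathbb E|\xi|\le\sigma,\qquad \mathbb P(|\xi|\ge u)\le2e^{-u/\sigma}\quad(u\in\mathbb R).\tag{1}
$$
We do not need the noise to be centered.

### 1.3 Main results

The next two statements are Theorems 2 and 3 of [RW19].

**Theorem 1 (Upper bound).** *Let $\mathcal D$ be sub-exponential with parameter $\sigma$, and let $\hat f$ be the minimum Wasserstein deconvolution estimator (5). There is a universal constant $C$ such that, for every $1\le p<\infty$,*
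$$
\sup_{f\in\mathcal F_V}\big(\mathbb E\|f-\hat f\|_p^p\big)^{1/p}\le CpV\,\frac{\log\log n}{\log n}\,\big(1+o_{V,\sigma,p}(1)\big).
$$

**Theorem 2 (Lower bound).** *For $\mathcal D=N(0,1)$ and every $1\le p<\infty$,*
$$
\inf_{g_n}\sup_{f\in\mathcal F_V}\mathbb E\|f-g_n\|_p\ge\frac V3\,\frac{\log\log n}{\log n}\,\big(1+o_V(1)\big),
$$
*where $g_n$ ranges over all estimators.*

With a different estimator, the tail assumption can be dropped altogether. This takes a few more lines, given in Appendix A.

**Theorem 3 (Arbitrary noise).** *For every probability distribution $\mathcal D$ on $\mathbb R$, there is an estimator, not depending on $p$, which satisfies the bound of Theorem 1 with $o_{V,\mathcal D,p}(1)$ in place of $o_{V,\sigma,p}(1)$.*

## 2. Uncoupled regression via low frequencies

### 2.1 Minimum Wasserstein deconvolution

The Wasserstein distance $W_p(\mu,\nu)$ is the infimum of $(\mathbb E|X-Y|^p)^{1/p}$ over all couplings of $X\sim\mu$ and $Y\sim\nu$. The only fact we take from optimal transport is the quantile formula [BL19, Theorem 2.10]: for measures on $\mathbb R$ with finite $p$th moments,
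$$
W_p^p(\mu,\nu)=\int_0^1|Q_\mu(s)-Q_\nu(s)|^p\,ds.\tag{2}
$$
In particular, $W_p$ satisfies the triangle inequality.

We also need two standard consequences of (2). For $u\le v$ we have $v-u=\int_u^v dx$ and $(v-u)^2\le4\int_u^v|x|\,dx$. The set of $s$ for which exactly one of $Q_\mu(s),Q_\nu(s)$ is at most $x$ has measure $|F_\mu(x)-F_\nu(x)|$. Hence, by Fubini's theorem,
$$
W_1(\mu,\nu)=\int|F_\mu-F_\nu|\,dx,\qquad W_2^2(\mu,\nu)\le4\int|x|\,|F_\mu-F_\nu|\,dx.\tag{3}
$$

Put $\pi_g:=\frac1n\sum_i\delta_{g(x_i)}$ and $\hat\pi:=\frac1n\sum_i\delta_{y_i}$. If $g$ is nondecreasing, then $Q_{\pi_g}=g(x_i)$ on $(\frac{i-1}n,\frac in]$. So (2) gives the isometry observed in [RW19]:
$$
\|f-g\|_p=W_p(\pi_f,\pi_g),\qquad f,g\in\mathcal F_V.\tag{4}
$$
Their estimator is
$$
\hat f\in\operatorname*{argmin}_{g\in\mathcal F_V}W_2(\pi_g*\mathcal D,\hat\pi).\tag{5}
$$
The criterion is continuous in the data and in the vector $(g(x_i))_{i\le n}$, which ranges over a compact set. We fix any measurable minimizer.

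### 2.2 From low frequencies to Wasserstein distances

The upper bound rests on the following inequality, which controls $W_p$ by $k$ frequencies in an arbitrarily short interval.

**Proposition 1.** *Let $\mu,\nu$ be probability measures on $[-1,1]$. Let $0<a\le1$, let $k\ge3$ be an integer, and set*
$$
t_j:=\frac{ja}k,\qquad \varepsilon=\varepsilon(\mu,\nu):=\max_{1\le j\le k}\frac{|\varphi_\mu(t_j)-\varphi_\nu(t_j)|}{t_j}.
$$
*Then, for every $1\le p<\infty$,*
$$
W_p(\mu,\nu)\le\frac{144p}k+2\Big[(k^2/a)^k\,\varepsilon+k(e/3)^k\Big]^{1/p}.
$$

To prove it, let $H:=F_\mu-F_\nu$, which is bounded by $1$ in absolute value and vanishes outside $[-1,1]$. For $T\ge1$, define
$$
h(t):=\int_{-1}^1e^{\mathrm itx}H(x)\,dx,\qquad M_T:=\sup_{|t|\le T}|h(t)|.
$$
Integration by parts gives $\varphi_\mu(t)-\varphi_\nu(t)=-\mathrm it\,h(t)$, so $\varepsilon=\max_j|h(t_j)|$.

**Lemma 1 (Interpolation).** $M_T\le(kT/a)^k\,\varepsilon+T^k/k!$.

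*Proof.* Since $h(-t)=\overline{h(t)}$, it suffices to bound $|h(t)|$ for a fixed $t\in[0,T]$. Choose a complex number $\omega$ of modulus one with $\omega h(t)=|h(t)|$, and let $u:=\operatorname{Re}(\omega h)$. By Lagrange's interpolation formula with remainder, there is $s\in[0,T]$ such that
$$
|h(t)|=u(t)=\sum_{j=1}^ku(t_j)\prod_{l\ne j}\frac{t-t_l}{t_j-t_l}+\frac{u^{(k)}(s)}{k!}\prod_{l=1}^k(t-t_l).
$$
Here $|u(t_j)|\le\varepsilon$, $|t-t_l|\le T$, $|t_j-t_l|\ge a/k$, and $|u^{(k)}(s)|\le\int_{-1}^1|x|^k\,dx\le1$. The right side is therefore at most $k(kT/a)^{k-1}\varepsilon+T^k/k!$, and $k\le kT/a$. ∎

**Lemma 2 (Smoothing).** $W_p(\mu,\nu)\le48p/T+2(TM_T)^{1/p}$.

*Proof.* Let $m$ be the smallest even integer with $m\ge p+2$, so that $m\le4p$. Let $Z$ have probability density $c(\sin x/x)^m$. The function $(\sin x/x)^m$ is the characteristic function of a sum of $m$ independent uniform variables on $[-1,1]$. By Fourier inversion, $\varphi_Z$ therefore vanishes outside $[-m,m]$, and $c=\frac1{2\pi}\int\varphi_Z\le m/\pi$. Consequently,
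$$
\mathbb E|Z|^p\le c\int\min(1,x^{-2})\,dx=4c\le\frac{16p}\pi\le6^p.
$$
Thus $S:=mZ/T$ satisfies $(\mathbb E|S|^p)^{1/p}\le24p/T$, and $\varphi_S$ vanishes outside $[-T,T]$.

Take $X\sim\mu$ independent of $S$, and let $\mu'$ be the law of the point of $[-1,1]$ nearest to $X+S$. Define $\nu'$ from $\nu$ in the same way. That point is within $|S|$ of $X$, so
$$
W_p(\mu,\mu')\le24p/T,\qquad W_p(\nu,\nu')\le24p/T.
$$
For $-1\le x<1$, Fourier inversion gives
$$
|F_{\mu'}(x)-F_{\nu'}(x)|=|\mathbb EH(x-S)|=\frac1{2\pi}\Big|\int_{-T}^Te^{-\mathrm itx}h(t)\varphi_S(t)\,dt\Big|\le TM_T.
$$
Since $\mu'$ and $\nu'$ are supported on $[-1,1]$, (2) and (3) yield
$$
W_p^p(\mu',\nu')\le2^{p-1}W_1(\mu',\nu')\le2^p\,TM_T.
$$
The triangle inequality finishes the proof. ∎

*Proof of Proposition 1.* Apply both lemmas with $T=k/3$, and use $k!\ge(k/e)^k$ and $T\le3^k$. ∎

## 3. Proof of the upper bound

Dividing the data by $V$ divides $f$, $\hat f$ and $\sigma$ by $V$, so we may assume $V=1$. The proof has three steps.

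1. The empirical measure $\hat\pi$ is close to $\pi_f*\mathcal D$ (Lemma 3).
2. Hence $\pi_f$ and $\pi_{\hat f}$ nearly agree at low frequencies.
3. Proposition 1 converts this into a bound on $\|f-\hat f\|_p$.

**Lemma 3.** *For $f\in\mathcal F_1$, we have $\mathbb EW_2(\pi_f*\mathcal D,\hat\pi)\le B_\sigma n^{-1/4}$, where $B_\sigma<\infty$ depends only on $\sigma$.*

*Proof.* The variable $F_{\hat\pi}(x)$ has mean $F_{\pi_f*\mathcal D}(x)$ and is the average of the independent indicators $\mathbf 1\{y_i\le x\}$. By (1), each indicator has variance at most
$$
\min\{\mathbb P(y_i\le x),\mathbb P(y_i>x)\}\le\mathbb P(|\xi|\ge|x|-1)\le2e^{(1-|x|)/\sigma}.
$$
By (3) and the Cauchy–Schwarz inequality,
$$
\mathbb EW_2^2(\pi_f*\mathcal D,\hat\pi)\le\frac{4\sqrt2}{\sqrt n}\int|x|\,e^{(1-|x|)/(2\sigma)}\,dx=:\frac{B_\sigma^2}{\sqrt n}.
$$
Jensen's inequality gives the claim. ∎

*Proof of Theorem 1.* Set
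$$
a:=\frac1{1+2\sigma},\qquad k:=\Big\lceil\frac{\log n}{9\log\log n}\Big\rceil,
$$
and let $n$ be large enough that $k\ge3$. For $0<t\le a$, we have $|\varphi_{\mathcal D}(t)|\ge1-t\,\mathbb E|\xi|\ge\frac12$. Since $x\mapsto e^{\mathrm itx}/t$ is $1$-Lipschitz,
$$
\frac{|\varphi_{\pi_f}(t)-\varphi_{\pi_{\hat f}}(t)|}t
\le2\,\frac{|\varphi_{\pi_f*\mathcal D}(t)-\varphi_{\pi_{\hat f}*\mathcal D}(t)|}t
\le2W_2(\pi_f*\mathcal D,\pi_{\hat f}*\mathcal D)
\le4W_2(\pi_f*\mathcal D,\hat\pi).
$$
The last step uses (5) and the triangle inequality. By Lemma 3, $\varepsilon:=\varepsilon(\pi_f,\pi_{\hat f})$ therefore satisfies $\mathbb E\varepsilon\le4B_\sigma n^{-1/4}$.

By (4), Proposition 1 and Minkowski's inequality,
$$
\big(\mathbb E\|f-\hat f\|_p^p\big)^{1/p}\le\frac{144p}k+2\Big[(k^2/a)^k\,\mathbb E\varepsilon+k(e/3)^k\Big]^{1/p}.\tag{6}
$$
Our choice of $k$ gives $(k^2/a)^k=n^{2/9+o_\sigma(1)}$. Uniformly in $f$, the bracket is thus at most $n^{-1/36+o_\sigma(1)}+k(e/3)^k$, which tends to zero faster than every power of $1/k$. The right side of (6) is therefore at most $(144p/k)(1+o_{\sigma,p}(1))$. This proves the theorem with $C=9\cdot144$. ∎

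The same proof applies if the minimum in (5) is attained only up to an additive error $O((V+\sigma)n^{-1/4})$. This is the accuracy of the polynomial-time version of the estimator in [RW19, Section 2.2].

## 4. Proof of the lower bound

We construct two distributions whose supports are separated but whose Gaussian convolutions nearly coincide.

**Lemma 4.** *For every integer $k\ge1$, there are finitely supported probability measures $P_+,P_-$ on $[-V,V]$ whose supports are at distance $2V/k$ and which satisfy*
$$
\mathrm{TV}\big(P_+*N(0,1),\,P_-*N(0,1)\big)\le(V/\sqrt k)^k.
$$

*Proof.* Let $s_1,\dots,s_k$ be independent uniform signs. Let $P_\pm$ be the law of $\frac Vk\sum_js_j$ given that $\prod_js_j=\pm1$. The two supports consist of alternate points of a grid of spacing $2V/k$. Expanding the convolution power shows that
$$
\frac{P_+-P_-}2=\Big(\frac{\delta_{V/k}-\delta_{-V/k}}2\Big)^{*k}.
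$$
Now share the noise among the $k$ factors. Since $N(0,1)=N(0,1/k)^{*k}$,
$$
\frac{P_+-P_-}2*N(0,1)=\rho^{*k},\qquad\rho:=\frac{N(V/k,1/k)-N(-V/k,1/k)}2.
$$
The two Gaussian densities in $\rho$ cross only at $0$, so
$$
\|\rho\|_{\rm var}=\mathbb P\big(|N(0,1)|\le V/\sqrt k\big)\le V/\sqrt k.
$$
Finally, $\|\rho^{*k}\|_{\rm var}\le\|\rho\|_{\rm var}^k$. ∎

*Proof of Theorem 2.* Fix an estimator $g_n$ and let $R:=\sup_{f\in\mathcal F_V}\mathbb E\|f-g_n\|_p$.

For each sign, define a prior on $\mathcal F_V$ as follows. Draw $\theta_1,\dots,\theta_n$ i.i.d. from $P_\pm$, and take a step function $f\in\mathcal F_V$ whose values $f(x_1),\dots,f(x_n)$ are the $\theta_i$ in increasing order. The noise is i.i.d. and independent of the $\theta_i$, so the observed multiset has the same law as $\{\theta_i+\xi_i\}_{i\le n}$. It is thus an unordered i.i.d. sample from the density $q_\pm$ of $P_\pm*N(0,1)$.

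Consider the statistics
$$
d_\pm:=\frac1n\sum_{i=1}^n\operatorname{dist}\big(g_n(x_i),\operatorname{supp}P_\pm\big).
$$
Under the prior with sign $\pm$, we have $\|f-g_n\|_p\ge\|f-g_n\|_1\ge d_\pm$. By Lemma 4, $d_++d_-\ge2V/k$ for every data set. Hence
$$
2R\ge\int d_+\,q_+^{\otimes n}+\int d_-\,q_-^{\otimes n}
\ge\frac{2V}k\int\min\big(q_+^{\otimes n},q_-^{\otimes n}\big)
\ge\frac{2V}k\Big(1-n\,(V/\sqrt k)^k\Big).
$$
The last step uses $\mathrm{TV}(q_+^{\otimes n},q_-^{\otimes n})\le n\,\mathrm{TV}(q_+,q_-)$ and Lemma 4.

Take $k=\lceil3\log n/\log\log n\rceil$. Then $n(V/\sqrt k)^k=n^{-1/2+o_V(1)}$, and the theorem follows. ∎

## 5. Conclusion

The minimax rate of uncoupled isotonic regression can be obtained without moment matching. The deconvolution step uses only that $\varphi_{\mathcal D}$ stays away from zero near the origin, which is true of every distribution. Tail conditions serve only to make the criterion (5) concentrate.

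Our argument relies on the boundedness of $f$. It bypasses, and does not reprove, the moment comparison theorem of [RW19] for unbounded measures. As in that paper, the upper and lower bounds differ by a factor of order $p$.

## Appendix A. Proof of Theorem 3

Rescale so that $V=1$. By continuity, there is $a\in(0,1]$ such that $|\varphi_{\mathcal D}|\ge\frac12$ on $[0,a]$. With $k$ as in Section 3 and $t_j=ja/k$, let $\tilde f$ be a measurable minimizer over $g\in\mathcal F_1$ of
$$
L(g):=\sum_{j=1}^k\big|\varphi_{\pi_g*\mathcal D}(t_j)-\varphi_{\hat\pi}(t_j)\big|.
$$
The variable $\varphi_{\hat\pi}(t)$ has mean $\varphi_{\pi_f*\mathcal D}(t)$ and is an average of $n$ independent variables of modulus one. Hence $\mathbb EL(f)\le k/\sqrt n$. Since $t_j\ge a/k$,
$$
\varepsilon(\pi_f,\pi_{\tilde f})\le\frac{2k}a\big(L(f)+L(\tilde f)\big)\le\frac{4k}aL(f).
$$
Thus $\mathbb E\varepsilon(\pi_f,\pi_{\tilde f})\le4k^2/(a\sqrt n)\le n^{-1/4}$ for large $n$. Inequality (6) holds for $\tilde f$ by the same derivation, and the proof ends as in Section 3. ∎
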